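\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qb}{\overline{\QQ}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\bL}{\mathbf L}
\newcommand{\vp}{\varphi}
\newcommand{\HIw}{\mathbb H^1_{\mathrm{Iw}}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

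\begin{document}
\title[Non-vanishing of sharp and flat $p$-adic $L$-functions]{Non-vanishing of the Sharp and Flat $p$-adic $L$-functions at Supersingular Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weight two newform with trivial character, and let $p$ be a supersingular prime with $a_p\ne0$. We prove that both of Sprung's $p$-adic $L$-functions of $f$ over the cyclotomic $\Zp$-extension are non-zero, whatever the analytic rank, and that their ratio is a transcendental function. For odd $p$, it follows that both chromatic Selmer groups are cotorsion. We also show that either function determines the other, and we compare their zeros and their $\mu$-invariants.
\end{abstract}
\maketitle

\section{Introduction}

At an ordinary prime, the Iwasawa theory of a modular form is governed by one bounded $p$-adic $L$-function, which is non-zero by a theorem of Rohrlich. At a supersingular prime there are two such functions. Each has its own Selmer group and its own main conjecture, and the latter has content only if the function is non-zero. This paper is about that condition.

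Let $f=\sum a_nq^n$ be a normalised newform of weight $2$, level $N$ and character $\epsilon$. Let $p\nmid N$ be a prime with $v_p(a_p)>0$, and let $\alpha,\beta$ be the roots of $x^2-a_px+\epsilon(p)p$. Write $\Gal(\QQ(\mu_{p^\infty})/\QQ)=\Delta\times\Gamma$ with $\Delta$ finite, fix a topological generator $\gamma$ of $\Gamma\cong\Zp$, and put $X=\gamma-1$. Each character $\eta$ of $\Delta$ gives two unbounded $p$-adic $L$-functions $L_\alpha(\eta)$ and $L_\beta(\eta)$, which are power series in $X$.

When $a_p=0$, Pollack \cite{Pol} extracted from them two bounded series. The matching Selmer groups were defined by Kobayashi \cite{Kob} for elliptic curves and by Lei \cite{Lei} in any weight. In that case each bounded series interpolates infinitely many complex $L$-values. Hence both are non-zero and both Selmer groups are cotorsion \cite[Section~6.3.2]{Lei}.

Sprung \cite{Spr12,Spr17} removed the hypothesis $a_p=0$, obtaining bounded series $L^\sharp(\eta)$ and $L^\flat(\eta)$. Related constructions are given in \cite{LLZ,BL,GL}. If $a_p\neq0$, a twisted $L$-value of large conductor is a combination of values of \emph{both} series, so Rohrlich's theorem only says that they do not both vanish. Sprung made the following conjecture for elliptic curves \cite[Section~6]{Spr12}, and the statement makes sense for every $f$ as above.

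\begin{conjecture}\label{conj}
Both $L^\sharp(\eta)$ and $L^\flat(\eta)$ are non-zero.
\end{conjecture}

The constant terms of the two series are explicit multiples of a central $L$-value. They give no information when that value is zero, as it is whenever the root number is $-1$. Our main result needs no condition on the analytic rank.

\begin{theorem}\label{main}
Suppose that $\epsilon=1$, $\eta^2=1$ and $a_p\ne0$. Then $L^\sharp(\eta)$ and $L^\flat(\eta)$ are non-zero, and $L^\sharp(\eta)/L^\flat(\eta)$ is transcendental over $\Qb(X)$.
\end{theorem}

Together with Pollack's result for $a_p=0$, this proves Conjecture~\ref{conj} over the cyclotomic $\Zp$-extension for every weight two newform on $\Gamma_0(N)$ and every supersingular prime. For elliptic curves it covers every $\eta$, because $a_p\ne0$ forces $p\le3$. For odd $p$ we deduce that both chromatic Selmer groups are cotorsion. The same holds for the Selmer group of any non-zero polynomial combination of the two Coleman maps (Theorem~\ref{cotorsion}).

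In fact the two series are tied together closely. Let $\Lambda=\OO[[X]]$ be the Iwasawa algebra, let $\iota$ be the involution $1+X\mapsto(1+X)^{-1}$, and put $\Phi_1=((1+X)^p-1)/X$.

\begin{theorem}\label{main2}
Under the hypotheses of Theorem~\ref{main}, there are units $u_1,\dots,u_4\in\Lambda^\times$ such that
\begin{align*}
(L^\flat)^\iota&=u_1L^\flat+u_2\,a_pX\,L^\sharp,\\
(L^\sharp)^\iota&=u_3L^\sharp+u_4\,a_pX\Phi_1^2\,L^\flat .
\end{align*}
The units depend only on $p$, $a_p$ and the factor in the functional equation of $L_\alpha(\eta)$.
\end{theorem}

Thus either series determines the other. It follows that their $\mu$-invariants differ by at most $v_p(a_p)$, and that their orders of vanishing at $X=0$ differ by at most $1$. Their common zeros, which are the subject of the problem of Kurihara and Pollack \cite{KP} when $a_p=0$, can be read off from one series alone, away from the zeros of $X\Phi_1$.

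For the remaining characters we obtain the following.

\begin{theorem}\label{main3}
Suppose that $a_p\neq0$, and let $\eta$ be arbitrary.
\begin{itemize}
\item[(a)] If $\epsilon=1$, the conclusion of Theorem~\ref{main} holds for at least one of $\eta$ and $\eta^{-1}$.
\item[(b)] For any $\epsilon$, Conjecture~\ref{conj} holds for every choice of $\gamma$, with at most one exception.
\end{itemize}
\end{theorem}

Here is the idea of the proof. The functions $L_\alpha$ and $L_\beta$ satisfy the same functional equation, but the logarithm matrix which relates them to $L^\sharp$ and $L^\flat$ is not invariant under $\iota$. Sprung \cite{Spr17} restores the symmetry by changing the matrix, which produces a different, ``completed'' pair of series. We keep the original matrix and measure its asymmetry by a matrix $M\in GL_2(\Lambda)$. The functional equation says that $M$ carries the line spanned by $(L^\sharp,L^\flat)^\iota$ to the line spanned by $(L^\sharp,L^\flat)$. When $a_p=0$, the matrix $M$ is diagonal. When $a_p\ne0$, we show that it carries no algebraic line to an algebraic line.

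Some ingredients have precedents. Bianchi \cite{Bia} and Dion and Sprung \cite{DS}, following Wuthrich, extract information from the Taylor expansion of the functional equation; the second paper treats the completed pair. The matrix $M$ has the shape of the matrix of $-1\in\Zp^\times$ on a Wach module, as in \cite{BLZ,LLZ}. Lemma~\ref{mahler} is a version of the classical argument that algebraic Mahler functions are rational \cite{Nis}.

We should say what is not proved. Conjecture~\ref{conj} is not settled here when $\epsilon\ne1$ or $\eta^2\ne1$, since the exceptional $\gamma$ is not excluded. The method does not give the non-vanishing of both completed series, and we treat only weight two. Most importantly, we do not prove that the $\mu$-invariants vanish, which is a much deeper problem. For an elliptic curve and all but finitely many $p$, that statement is the subject of \cite{Gr}.

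The paper is arranged as follows. Section~\ref{back} collects notation and the results we quote. The matrix $M$ is constructed in Section~\ref{reflection}. Theorems~\ref{main} and \ref{main3}(a) are proved in Section~\ref{nonvan}, and Theorem~\ref{main2} in Section~\ref{zeros}. Selmer groups are treated in Section~\ref{selmer}, and Theorem~\ref{main3}(b) in Section~\ref{arbitrary}.

\section{Background}\label{back}

\subsection{Iwasawa algebras and power series}
The prime $p$ may be $2$, except in Section~\ref{selmer}. We fix an embedding $\overline\QQ\hookrightarrow\Qb$ and normalise $v_p(p)=1$. The cyclotomic character identifies $\Gamma$ with $1+p\Zp$, or with $1+4\ZZ_2$ if $p=2$. We write $u$ for the image of $\gamma$.

Let $E$ be a finite extension of $\Qp$, which we enlarge when convenient. It has ring of integers $\OO$ and residue field $\FF$. Put $\Lambda=\OO[[X]]$, $\Lambda_E=\Lambda[1/p]$ and $t=1+X$. For $c\in\Zp$, the power $t^c\in\Lambda^\times$ is given by the binomial series. For $n\ge1$, let $\Phi_n$ be the $p^n$th cyclotomic polynomial in $t$. Its degree is $d_n=p^{n-1}(p-1)$.

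We use two commuting substitutions on $E((X))$:
\[
g^\iota(t)=g(t^{-1})\qquad\text{and}\qquad(\vp g)(t)=g(t^p).
\]
They preserve $\Lambda$, and we apply them to matrices entry by entry. We have
\[
\Phi_n^\iota=t^{-d_n}\Phi_n,\qquad\vp\Phi_n=\Phi_{n+1},\qquad\vp X=X\Phi_1 .
\]

For $g\in\Lambda_E$, let $\mu(g)$ be the least valuation of a coefficient of $g$. This extends to a valuation on $\operatorname{Frac}\Lambda$ which is preserved by $\iota$ and $\vp$. Its residue field is $\FF((X))$, and we denote reduction by a bar. Note that $\overline\Phi_n=X^{d_n}$, and that $\vp$ acts on $\FF((X))$ by $X\mapsto X^p$.

Let $\K\subset\Qb((X))$ be the union of the fields $\operatorname{Frac}\Lambda$ over all $E$. It contains $R=\Qb(t)$. We write $\A$ for the algebraic closure of $R$ in $\K$. It is stable under $\iota$ and $\vp$.

\subsection{$p$-adic $L$-functions}
Let $f$, $\alpha$ and $\beta$ be as in the introduction, and write $a=a_p$. The valuations of $\alpha$ and $\beta$ are positive with sum $1$, and $\alpha\ne\beta$ by \cite{CE}. Let $E_f$ be the completion of the coefficient field of $f$. We assume that $E\supset E_f(\alpha)$.

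For $\lambda\in\{\alpha,\beta\}$, let $L_\lambda(\eta)\in E[[X]]$ be the $\eta$-component of the $p$-adic $L$-function of \cite{AV,MTT}. It converges on the open unit disc. If $\theta$ is a continuous character of $\Gamma$, its value at $t=\theta(\gamma)$ is the integral of $\eta\theta$ against a distribution on $\Zp^\times$ which does not depend on $\gamma$.

\begin{theorem}\label{classical}
\begin{itemize}
\item[(a)] The series $L_\alpha(\eta)$ and $L_\beta(\eta)$ are non-zero.
\item[(b)] If $\epsilon=1$, there is $W=wt^c$, with $w$ a root of unity and $c\in\Zp$, such that
\[
L_\lambda(\eta^{-1})^\iota=W\,L_\lambda(\eta)\qquad\text{for both }\lambda=\alpha\text{ and }\lambda=\beta.
\]
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) follows from the interpolation formula and \cite{Roh}. Part (b) is the functional equation of \cite[Chapter~I, Section~17]{MTT}.
\end{proof}

\subsection{Sprung's decomposition}
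Define
\[
C_n=\begin{pmatrix}a&1\\-\epsilon(p)\Phi_n&0\end{pmatrix},\qquad
C=\begin{pmatrix}a&1\\-\epsilon(p)p&0\end{pmatrix},\qquad
H_n=C_1\cdots C_n,
\]
with $H_0=I$. For odd $p$, put
\[
Q=C^{-2}\begin{pmatrix}-1&-1\\\beta&\alpha\end{pmatrix}.
\]
For $p=2$ the power of $C$ is different. Outside Section~\ref{selmer} we use only that $Q$ lies in $GL_2(E)$ and does not depend on $\gamma$ or $\eta$.

\begin{theorem}\label{sprung}
The matrices $H_nC^{-n}$ converge, coefficient by coefficient and on the open unit disc, to a matrix $P$. There is a unique row vector $\bL(\eta)=(L^\sharp(\eta),L^\flat(\eta))$ of bounded power series with coefficients in $E_f$ such that
\[
(L_\alpha(\eta),L_\beta(\eta))=\bL(\eta)\,PQ .
\]
The two columns of $PQ$ are $O(\log_p^{v_p(\alpha)})$ and $O(\log_p^{v_p(\beta)})$ respectively.
\end{theorem}
\begin{proof}
See \cite[Theorem~1.1 and Sections~2 and~4]{Spr17}, where $PQ$ is called $\mathcal Log_{\alpha,\beta}$.
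\end{proof}

Since $C_n=C$ at $X=0$, the constant term of $P$ is $I$, so $P\in GL_2(E[[X]])$. By Theorem~\ref{classical}(a), the vector $\bL(\eta)$ is non-zero.

\section{Construction of the reflection matrix}\label{reflection}

In Sections~\ref{reflection} to \ref{selmer}, we work under the following condition.
\begin{itemize}
\item {\bf Assumption (1)}: $\epsilon=1$ and $a\ne0$.
\end{itemize}
We define the \emph{reflection matrix} by
\[
M=P^\iota P^{-1}=\begin{pmatrix}A&B\\B'&D\end{pmatrix}\in GL_2(E[[X]]).
\]
We write $e=\diag(0,1)$, and $\adj$ for the adjugate of a matrix.

\subsection{Integrality}
Although $P$ is unbounded, $M$ is not.

\begin{proposition}\label{integral}
We have $A,D\in1+X\Lambda$ and $B,B'\in aX\Lambda$.
\end{proposition}
\begin{proof}
Put $M_n=H_n^\iota H_n^{-1}=(H_nC^{-n})^\iota(H_nC^{-n})^{-1}$. Then $M_0=I$, and $M_n\to M$ coefficient by coefficient. Since $C_n^\iota=\diag(1,t^{-d_n})C_n$ and $\det H_{n-1}=(t^{p^{n-1}}-1)/X$, we have
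\[
M_n-M_{n-1}=(t^{-d_n}-1)H_{n-1}^\iota\,e\,H_{n-1}^{-1}
=X\cdot\frac{t^{-d_n}-1}{t^{p^{n-1}}-1}\cdot H_{n-1}^\iota\,e\,\adj(H_{n-1}).
\]
The fraction lies in $\Lambda$ because $p^{n-1}$ divides $d_n$.

Modulo $a\Lambda$, every $C_j$ is antidiagonal. Hence $H_{n-1}^\iota$ and $\adj(H_{n-1})$ are both diagonal or both antidiagonal modulo $a\Lambda$. In either case $H_{n-1}^\iota e\adj(H_{n-1})$ is diagonal modulo $a\Lambda$. By induction, the entries of each $M_n$ lie in the stated sets, and these sets are closed under coefficientwise limits.
\end{proof}

We write $B=ab$ with $b\in X\Lambda$.

\subsection{The action of $\vp$}

\begin{lemma}\label{phi}
We have $MC_1=C_1^\iota\,\vp(M)$. Explicitly,
\begin{align}
A&=\vp D+a\,\vp B,& D&=t^{1-p}(\vp A-a\,\vp B),\label{diagonal}\\
B'&=-t^{1-p}\Phi_1\,\vp B,&\Phi_1B&=a(A-\vp A)-\vp B'.\label{offdiagonal}
\end{align}
\end{lemma}
\begin{proof}
Since $\vp(C_n)=C_{n+1}$, we have $H_{n+1}=C_1\vp(H_n)$. In the limit, $P=C_1\vp(P)C^{-1}$, and so $M=C_1^\iota\vp(M)C_1^{-1}$. Written out, the identity $MC_1=C_1^\iota\vp(M)$ is
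\[
\begin{pmatrix}aA-\Phi_1B&A\\aB'-\Phi_1D&B'\end{pmatrix}
=\begin{pmatrix}a\,\vp A+\vp B'&a\,\vp B+\vp D\\-\Phi_1^\iota\,\vp A&-\Phi_1^\iota\,\vp B\end{pmatrix}.
\]
Now compare entries and use $\Phi_1^\iota=t^{1-p}\Phi_1$.
\end{proof}

\subsection{Reduction modulo the maximal ideal of $\OO$}
Let $s=t^{1/(p+1)}\in\FF[[X]]$. Then $s=1+X+O(X^2)$ and $\vp s=s^p$.

\begin{lemma}\label{reduction}
We have $\overline A=s^p$, $\overline D=s$ and
\begin{equation}\label{beq}
X^{p-1}\,\overline b=s^p-s^{p^2}+t^{-p(p-1)}X^{p(p-1)}\,\vp^2\overline b .
\end{equation}
\end{lemma}
\begin{proof}
As $v_p(a)>0$, the equations \eqref{diagonal} give $\overline A=\vp\overline D$ and $\overline D=t^{1-p}\vp^2\overline D$. The series $s$ also satisfies the second relation, because $s^{p^2-1}=t^{p-1}$. So $\overline D/s$ is fixed by $X\mapsto X^{p^2}$, and it is therefore constant. Its constant term is $1$, which proves the first two claims.

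Eliminating $B'$ from \eqref{offdiagonal} and dividing by $a$ gives
\[
\Phi_1b=A-\vp A+t^{-p(p-1)}\Phi_2\,\vp^2b .
\]
This reduces to \eqref{beq}.
\end{proof}

\begin{proposition}\label{entries}
We have $B\in aX\cdot\Lambda^\times$ and $B'\in aX\Phi_1^2\cdot\Lambda^\times$.
\end{proposition}
\begin{proof}
Since $X$ divides $\overline b$, the last term of \eqref{beq} has order greater than $p$. Also $s^p-s^{p^2}=X^p+O(X^{p+1})$. Hence $\overline b=X+O(X^2)$, and so $b/X\in\Lambda$ is a unit. The claim for $B'$ follows from \eqref{offdiagonal} and $\vp X=X\Phi_1$.
\end{proof}

\section{Non-vanishing of the $p$-adic $L$-functions}\label{nonvan}

\subsection{The functional equation}

\begin{proposition}\label{fe}
With $W$ as in Theorem~\ref{classical}, we have $\bL(\eta^{-1})^\iota M=W\,\bL(\eta)$.
\end{proposition}
\begin{proof}
Theorems~\ref{classical}(b) and \ref{sprung} give $\bL(\eta^{-1})^\iota P^\iota Q=W\,\bL(\eta)PQ$. Multiply on the right by $(PQ)^{-1}$.
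\end{proof}

\subsection{Some lemmas on $\vp$}

\begin{lemma}\label{nosol}
Suppose that $Y\in\FF((X))$ and $c\in\FF$ satisfy
\[
X^{p-1}Y=c+X^{p(p-1)}\vp^2Y .
\]
Then $Y=0$ and $c=0$.
\end{lemma}
\begin{proof}
It is enough to show that $Y=0$. Otherwise, let $j$ be the order of $Y$. The two terms containing $Y$ have orders $p-1+j$ and $p(p-1)+p^2j$. These are distinct, since $(p+1)j=1-p$ has no integer solution. The difference of the two terms is the constant $c$, so the smaller order must be $0$. But both orders are positive if $j\ge0$, and the second is negative if $j<0$.
\end{proof}

\begin{lemma}\label{notkummer}
If $d\geq1$ is prime to $p$, then $\overline b\notin\FF(t^{1/d})$.
\end{lemma}
\begin{proof}
We may assume that $p+1$ divides $d$. We have
\[
\FF(t^{1/d})=\bigoplus_{j\in\ZZ/d\ZZ}V_j,\qquad V_j=\FF(t)\cdot t^{j/d},
\]
and $\vp^2V_j\subset V_{p^2j}$. Let $j_0=pd/(p+1)$, so that $V_{j_0}=\FF(t)s^p$. Multiplication by $p^2$ permutes $\ZZ/d\ZZ$ and fixes $j_0$. Hence $\vp^2$ commutes with the projection onto $V_{j_0}$. The element $s^{p^2}=t^{p-1}s$ lies in a different summand, because $p+1\nmid p-1$.

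Suppose that $\overline b\in\FF(t^{1/d})$, and let $Ys^p$ be its projection, with $Y\in\FF(t)$. We have $\vp^2(s^p)=t^{p(p-1)}s^p$. Projecting \eqref{beq} and dividing by $s^p$ therefore gives
\[
X^{p-1}Y=1+X^{p(p-1)}\vp^2Y .
\]
This contradicts Lemma~\ref{nosol}.
\end{proof}

\begin{lemma}\label{mahler}
Let $F\subset\K$ be a finite extension of $R$ which is equal to the compositum $R\cdot\vp(F)$. Then $F=\Qb(t^{1/d})$ for some $d$ prime to $p$.
\end{lemma}
\begin{proof}
Let $d=[F:R]$. Then $\vp(F)$ has degree $d$ over $\vp(R)=\Qb(t^p)$, so the hypothesis gives $F\cong R\otimes_{\vp(R)}\vp(F)$. In other words, the cover of $\PP^1$ defined by $F$ is isomorphic to its own normalised pull-back under $t\mapsto t^p$.

This map is \'etale over $\mathbb G_m$. So the finite set $Z\subset\Qb^\times$ of branch points other than $0$ and $\infty$ satisfies $Z=\{x:x^p\in Z\}$. Then $|Z|=p|Z|$, and $Z$ is empty. A connected \'etale cover of $\mathbb G_m$ over $\Qb$ is a Kummer cover, so $F$ is generated over $R$ by a $d$th root of $t$.

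Finally, $t$ is not a $p$th power in $\K$, since $1+X$ is not a $p$th power in $\FF((X))$ for any finite field $\FF$ of characteristic $p$. Hence $p\nmid d$.
\end{proof}

\subsection{Algebraic lines}
We let invertible matrices act on $\PP^1(\K)$ from the right, through row vectors.

\begin{proposition}\label{lines}
There is no $\ell\in\PP^1(\A)$ such that $\ell M^{-1}\in\PP^1(\A)$.
\end{proposition}
\begin{proof}
Let $\mathcal S$ be the set of such $\ell$, and suppose that it is not empty. Define an injective map $\sigma$ on $\PP^1(\K)$ by $\sigma(\ell)=\vp(\ell)C_1^{-1}$. By Lemma~\ref{phi},
\[
\sigma(\ell)M^{-1}=\vp(\ell M^{-1})(C_1^\iota)^{-1}.
\]
Hence $\sigma(\mathcal S)\subset\mathcal S$. There are two cases.

\underline{Case 1, $|\mathcal S|\ge3$}: A projective transformation is determined by the images of three distinct points. So the class of $M$ lies in $PGL_2(\A)$, and
\[
F=R(B/A,\,B'/A,\,D/A)
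\]
is a finite extension of $R$. By Lemma~\ref{phi}, the entries of $M$ and those of $\vp(M)$ have the same $R$-linear span. Therefore $F=R\cdot\vp(F)$.

By Lemma~\ref{mahler}, after enlarging $E$ we have $b/A=g(\tau)/h(\tau)$, where $\tau=t^{1/d}$, $p\nmid d$, and $g,h$ are polynomials over $E$. We scale them so that $h$ has coefficients in $\OO$ and non-zero reduction. The reduction of $\tau$ is transcendental over $\FF$. Thus, for any polynomial $k$ over $E$, the number $\mu(k(\tau))$ is the least valuation of a coefficient of $k$. As $b/A\in\Lambda$, it follows that $g$ has coefficients in $\OO$ and that $\overline b/\overline A\in\FF(t^{1/d})$. Since $\overline A=s^p$, we obtain $\overline b\in\FF(t^{1/(d(p+1))})$. This contradicts Lemma~\ref{notkummer}.

\underline{Case 2, $|\mathcal S|\le2$}: In this case $\sigma$ permutes $\mathcal S$, and $\sigma^2$ fixes each of its elements. We may choose $\ell=[1:r]\in\mathcal S$ with $\mu(r)\ge0$. Indeed, any other element has the form $[r':1]$ with $\mu(r')>0$, and its image
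\[
\sigma([r':1])=[\Phi_1:a-\vp r']
\]
has the required form. We enlarge $E$ so that $r\in\operatorname{Frac}\Lambda$.

The equation $\sigma^2(\ell)=\ell$ says that $\ell\,C_1C_2=\vp^2(\ell)$. Since
\[
C_1C_2=\begin{pmatrix}a^2-\Phi_2&a\\-a\Phi_1&-\Phi_1\end{pmatrix},
\]
this gives
\[
\Phi_1r=a+(\Phi_2+a\Phi_1r-a^2)\,\vp^2r .
\]
As $a\neq0$, there is a non-zero $\pi\in\OO$ of valuation $\min(\mu(r),v_p(a))$. Let $Y$ and $c$ be the reductions of $r/\pi$ and $a/\pi$. They are not both zero. Dividing the last equation by $\pi$ and reducing, we find
\[
X^{p-1}Y=c+X^{p(p-1)}\vp^2Y .
\]
This contradicts Lemma~\ref{nosol}.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and \ref{main3}(a)}
The non-zero vector $\bL(\eta)$ defines a point $\ell_\eta\in\PP^1(\K)$. This point lies outside $\PP^1(\A)$ exactly when both entries of $\bL(\eta)$ are non-zero and their ratio is transcendental over $R=\Qb(X)$.

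By Proposition~\ref{fe}, we have $\ell_\eta M^{-1}=(\ell_{\eta^{-1}})^\iota$. Since $\A$ is stable under $\iota$, Proposition~\ref{lines} shows that $\ell_\eta$ and $\ell_{\eta^{-1}}$ do not both lie in $\PP^1(\A)$. This is Theorem~\ref{main3}(a). Theorem~\ref{main} is the case $\eta=\eta^{-1}$.\qed

\section{Zeros of the $p$-adic $L$-functions}\label{zeros}

In this section and the next, we impose one more condition and drop $\eta$ from the notation.
\begin{itemize}
\item {\bf Assumption (2)}: $\eta^2=1$.
\end{itemize}

\subsection{Proof of Theorem~\ref{main2}}
Applying $\iota$ to Proposition~\ref{fe} gives $W^\iota\bL^\iota=\bL M^\iota$, that is,
\begin{align*}
W^\iota(L^\sharp)^\iota&=A^\iota L^\sharp+(B')^\iota L^\flat,\\
W^\iota(L^\flat)^\iota&=B^\iota L^\sharp+D^\iota L^\flat .
\end{align*}
Here $W$, $A$ and $D$ are units of $\Lambda$, and $\iota$ multiplies each of $X$ and $\Phi_1$ by a unit. The two identities now follow from Proposition~\ref{entries}. The last assertion holds because $M$ depends only on $p$ and $a$.\qed

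\subsection{Comparison of the two functions}
If $x\in\Qb$ and $v_p(x-1)>0$, we write $\ord_x$ for the order of vanishing at $t=x$. Then $\ord_x(g^\iota)=\ord_{1/x}(g)$.

\begin{corollary}\label{compare}
\begin{itemize}
\item[(a)] We have $|\mu(L^\sharp)-\mu(L^\flat)|\le v_p(a_p)$.
\item[(b)] The orders of vanishing of $L^\sharp$ and $L^\flat$ at $X=0$ differ by at most $1$.
\item[(c)] If $x^p\ne1$, then for each $\bullet\in\{\sharp,\flat\}$,
\[
\min(\ord_xL^\sharp,\ord_xL^\flat)=\min(\ord_xL^\bullet,\ord_{1/x}L^\bullet).
\]
\end{itemize}
\end{corollary}
\begin{proof}
Let $\nu$ be either $\mu$ or the order at $X=0$. Both are invariant under $\iota$, so Theorem~\ref{main2} gives
\[
\nu(L^\flat)\le\nu(aX)+\nu(L^\sharp)\qquad\text{and}\qquad\nu(L^\sharp)\le\nu(aX\Phi_1^2)+\nu(L^\flat).
\]
In both cases $\nu(\Phi_1)=0$, which proves (a) and (b).

If $x^p\ne1$, then $aX\Phi_1$ does not vanish at $x$. By Theorem~\ref{main2}, the pairs $L^\bullet,(L^\bullet)^\iota$ and $L^\sharp,L^\flat$ then generate the same ideal in the local ring at $x$. This is (c).
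\end{proof}

\begin{corollary}
Suppose that the ramification degree of $E_f/\Qp$ is odd. If $\zeta$ is a root of unity of order $p^n$ with $n\ge2$, then $\ord_\zeta L^\sharp=\ord_\zeta L^\flat$. In particular, neither series vanishes at $\zeta$ if the complex $L$-value interpolated by $L_\alpha$ at $\zeta$ is non-zero.
\end{corollary}
\begin{proof}
The field $E_f\cap\Qp(\zeta)$ is totally ramified over $\Qp$, so its degree is odd. It is therefore fixed by $\zeta\mapsto\zeta^{-1}$, and so $\zeta$ and $\zeta^{-1}$ are conjugate over $E_f$. Since $L^\bullet$ has coefficients in $E_f$, we get $\ord_\zeta L^\bullet=\ord_{1/\zeta}L^\bullet$. Now apply Corollary~\ref{compare}(c). For the last statement, note that a common zero of $L^\sharp$ and $L^\flat$ is a zero of $L_\alpha$.
\end{proof}

\section{$\sharp/\flat$-Selmer groups}\label{selmer}

In this section $p$ is odd, and assumptions (1) and (2) remain in force. The passage from $p$-adic $L$-functions to Selmer groups is the one used in \cite{Kob,Lei,Spr12}.

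\subsection{The Coleman maps}
Let $V_f$ be Deligne's representation, normalised as in \cite[Section~2.4]{Lei}, and let $T$ be a Galois stable $\OO$-lattice in $V_f(1)$. We write $\mathbb H^1(T)$ and $\HIw(T)$ for the $\eta$-components of
\[
\varprojlim H^1(\ZZ[\mu_{p^n},1/p],T)\qquad\text{and}\qquad\varprojlim H^1(\Qp(\mu_{p^n}),T).
\]
Perrin-Riou's exponential \cite{PR} gives $\Lambda$-linear maps $\LL_\alpha$ and $\LL_\beta$ from $\HIw(T)$ to the power series convergent on the open unit disc. They have the following properties, for which see \cite[Sections~3.1--3.3]{Lei} and \cite[Theorem~16.6]{Kato}.
\begin{itemize}
\item[(i)] $\LL_\lambda(\mathbf z)$ is $O(\log_p^{v_p(\lambda)})$.
\item[(ii)] If $\zeta$ has order $p^n$ with $n\ge1$, then $\alpha^{n+1}\LL_\alpha(\mathbf z)$ and $\beta^{n+1}\LL_\beta(\mathbf z)$ agree at $t=\zeta$.
\item[(iii)] Kato's zeta element $\mathbf z^{\rm Kato}\in\mathbb H^1(T)[1/p]$, suitably normalised, satisfies $\LL_\lambda(\mathbf z^{\rm Kato})=L_\lambda$ for both $\lambda$.
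\end{itemize}

The next statement is the usual factorisation (compare \cite{Spr12} and \cite[Section~2]{BL}). We include a proof for our normalisation.

\begin{proposition}
There are $\Lambda$-linear maps $\col^\sharp,\col^\flat:\HIw(T)\to\Lambda_E$ such that
\[
(\LL_\alpha(\mathbf z),\LL_\beta(\mathbf z))=(\col^\sharp(\mathbf z),\col^\flat(\mathbf z))\,PQ .
\]
They send $\mathbf z^{\rm Kato}$ to $L^\sharp$ and $L^\flat$ respectively.
\end{proposition}
\begin{proof}
Let $\zeta$ have order $p^n$ with $n\ge1$. At $t=\zeta$ we have $P=H_nC^{-n}$, and both rows of $H_n$ are multiples of $(a,1)$. The columns of $\left(\begin{smallmatrix}-1&-1\\\beta&\alpha\end{smallmatrix}\right)$ are eigenvectors of $C$ with eigenvalues $\alpha$ and $\beta$. Hence both rows of $PQ$ at $\zeta$ are multiples of
\[
(a,1)\,C^{-n}Q=-(\alpha^{-n-1},\beta^{-n-1}).
\]
By (ii), the two entries of $(\LL_\alpha(\mathbf z),\LL_\beta(\mathbf z))\adj(PQ)$ therefore vanish at every such $\zeta$. They are $O(\log_p)$ by (i) and Theorem~\ref{sprung}.

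On the other hand, $\det P=\prod_{n\ge1}\Phi_n/p=\log_p(t)/X$, and its zeros are simple and lie exactly at these points. So the quotients of the two entries by $\det(PQ)$ are analytic and bounded on the open unit disc. We take them as the definitions of $\col^\sharp(\mathbf z)$ and $\col^\flat(\mathbf z)$. The last claim follows from (iii).
\end{proof}

\subsection{Cotorsionness}
For a non-zero pair $v=(x,y)$ of polynomials in $\OO[X]$, put
\[
\col_v=x\col^\sharp+y\col^\flat .
\]
Let $\Sel_v$ be the $\eta$-component of the Selmer group of $\operatorname{Hom}(T,\mu_{p^\infty})$ over $\QQ(\mu_{p^\infty})$ with the following local conditions. At $p$ we take the annihilator of $\ker\col_v$ under local duality, and elsewhere we take the Bloch--Kato conditions. The pairs $(1,0)$ and $(0,1)$ give the chromatic Selmer groups $\Sel^\sharp$ and $\Sel^\flat$. Let $\Sel^0$ be the subgroup of classes which are locally trivial everywhere.

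\begin{theorem}\label{cotorsion}
For every $v\neq0$, the group $\Sel_v$ is $\Lambda$-cotorsion. In particular, $\Sel^\sharp$ and $\Sel^\flat$ are both $\Lambda$-cotorsion.
\end{theorem}
\begin{proof}
As in \cite[Sections~6.2 and~6.3]{Lei}, Poitou--Tate duality gives an exact sequence
\[
\mathbb H^1(T)\to\HIw(T)/\ker\col_v\to\Sel_v^\vee\to(\Sel^0)^\vee\to0 .
\]
The second term embeds in $\Lambda_E$, so its rank is at most $1$. By Theorem~\ref{main},
\[
\col_v(\mathbf z^{\rm Kato})=xL^\sharp+yL^\flat\ne0 .
\]
Hence the first map has torsion cokernel. The last term is torsion by \cite[Theorem~12.4]{Kato}, and the result follows.
\end{proof}

\begin{remark}
The non-vanishing of $\col_v(\mathbf z^{\rm Kato})$ is the hypothesis under which the main conjecture for $\Sel_v$ is formulated and is equivalent to Kato's. See \cite[Section~6.4]{Lei} and \cite[Section~1.2]{CLW}. Under our assumptions, this equivalence therefore holds for both $\sharp$ and $\flat$.
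\end{remark}

\section{Arbitrary characters}\label{arbitrary}

We now allow any $\epsilon$, $\eta$ and $p$, and keep the hypothesis $a\ne0$. Instead of the functional equation, we use the fact that $L_\alpha$ and $L_\beta$, as functions of characters, do not depend on $\gamma$.

\subsection{The derivative of the logarithm matrix}
Put $\delta=\epsilon(p)(1+p)^2-a^2$. This is a unit of $\OO$.

\begin{proposition}\label{derivative}
The off-diagonal entries of $P$ satisfy
\[
P_{12}=-\frac{a}{2\delta}X+O(X^2)\qquad\text{and}\qquad P_{21}=\frac{\epsilon(p)p^2a}{2\delta}X+O(X^2).
\]
\end{proposition}
\begin{proof}
We have $C_j=\diag(1,\Phi_j/p)\,C$ and $\Phi_j/p=1+d_jX/2+O(X^2)$. Therefore
\[
H_nC^{-n}=I+\frac{p-1}{2}X\sum_{j=0}^{n-1}p^jC^jeC^{-j}+O(X^2).
\]
Since $|v_p(\alpha)-v_p(\beta)|<1$, the sum converges as $n\to\infty$, say to $S=\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)$. Its trace is $x+w=1/(1-p)$, and it satisfies $SC=eC+pCS$.

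Put $m=\epsilon(p)p$. The $(2,2)$, $(1,1)$ and $(1,2)$ entries of this identity are
\[
z=-pmy,\qquad ax-my=p(ax+z),\qquad x=p(ay+w).
\]
The first two give $ax=(1+p)my$. The third, combined with the trace, gives
\[
(1+p)x=pay+\frac p{1-p}.
\]
Multiplying by $a$ and substituting for $ax$, we obtain $\delta y=a/(1-p)$. Since $P=I+\frac{p-1}2SX+O(X^2)$ and $z=-\epsilon(p)p^2y$, the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}(b)}
Write $(F_1,F_2)=(L_\alpha(\eta),L_\beta(\eta))Q^{-1}$, and substitute $t=u^\kappa=\exp(\kappa\log_pu)$. This amounts to evaluating at the character $\eta\langle\cdot\rangle^\kappa$, where $\langle\cdot\rangle:\Zp^\times\to\Gamma$ is the projection. Hence the resulting non-zero vector $(F_1,F_2)\in E[[\kappa]]^2$ does not depend on $\gamma$.

Suppose that $L^\flat(\eta)=0$ for some $\gamma$. Then $(F_1,F_2)=L^\sharp(\eta)\cdot(P_{11},P_{12})$, and Proposition~\ref{derivative} gives
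\begin{equation}\label{flatzero}
F_2/F_1=-\frac{a\log_pu}{2\delta}\,\kappa+O(\kappa^2).
\end{equation}
In the same way, if $L^\sharp(\eta)=0$ for some $\gamma$, then
\begin{equation}\label{sharpzero}
F_1/F_2=\frac{\epsilon(p)p^2a\log_pu}{2\delta}\,\kappa+O(\kappa^2).
\end{equation}
The relations \eqref{flatzero} and \eqref{sharpzero} cannot both hold, even for different generators, because their left-hand sides have product $1$. Since $a\ne0$, either relation determines $\log_pu$. The logarithm is injective on $\Gamma$, so there is at most one $\gamma$ for which $L^\sharp(\eta)L^\flat(\eta)=0$.\qed

\end{document}
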